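# Horizons of Rotating Black Holes that Evaporate in River Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

A black hole can be given a time-dependent mass, with no singularity at its horizon, by letting the mass depend on the time of the river model. In spherical symmetry this produces an event horizon, displaced from the Schwarzschild radius, that closes when evaporation ends. We extend this description to arbitrary histories of mass and spin. The equatorial radius of the event horizon is determined exactly by one ordinary differential equation, at any rate of evolution, and the rest of the horizon is bracketed by equations of the same form. We then derive a sharp criterion for the horizon to exist when evaporation is complete, and classify all subextremal power-law endings. For Hawking's law $\dot M=-C/M^2$ with a constant final torque $N$, the centre is hidden exactly when $N^2\le 2C/\sqrt3$, and the black hole region is empty exactly when $N^2\ge 3C/2$. Between these values the black hole survives only as two polar caps.

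## I. Introduction

Whether an event lies inside a black hole depends on the whole future of the space-time. For an evaporating hole, the last moments can therefore decide whether there was ever an event horizon.

Lindesay [1] studied this question in spherical symmetry. He let the mass depend on the non-orthogonal time of the river model [2] and found that the curvature stays finite at $r=2M$. He obtained the horizon equation (in units $G=c=1$)

$$R_H=\frac{2M}{(1-\dot R_H)^2},\tag{1}$$

and drew a Penrose diagram in which the horizon hides the centre until the mass is gone. Related spherical treatments are given in [3,4].

Charge is known to change this picture. In Kaminaga's self-similar charged model [5], an event horizon exists only if the linear evaporation is slow enough. Sueto and Yoshino [6] give the threshold, and use charge as a tractable substitute for rotation.

Less is known for rotation itself. The null-surface equation of the Kerr–Vaidya metric has been used to define a local horizon [7]. Its apparent horizons and null coordinates have been studied at fixed spin parameter [8], and schematic diagrams of complete evaporation have been drawn [9]. Braunstein, Das and Wang [10] argued that information can leave an evaporating rotating hole, because its apparent horizon and central region are time-like. Hintz [11] constructs horizons for space-times that settle to a stationary black hole, which excludes complete evaporation. To our knowledge, none of this work locates the global horizon of a completely evaporating rotating hole or decides when it exists.

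We do both for the rotating river metric. Sections II and III generalize Eq. (1). Sections IV and V give the existence criterion, which needs neither self-similarity nor slow evolution. Two ideas are borrowed from spherical work: the comparison of outgoing rays with barriers (see, for example, [12]), and the extremization behind the self-similar threshold in [5,6].

## II. The Rotating River

### Non-orthogonal coordinates

Let $M(t)\ge0$ and $a(t)\ge0$ be continuous functions that vanish outside an interval $(t_0,0)$. Define

$$A=r^2+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=A-2Mr,\qquad \beta=\sqrt{2Mr/A}.$$

We insert these functions into Doran's river form of the Kerr metric [13], on the region $r>0$:

$$ds^2=-dt^2+\left[\frac{\rho\,dr}{\sqrt A}+\frac{\sqrt{2Mr}}{\rho}\left(dt-a\sin^2\theta\,d\varphi\right)\right]^2+\rho^2d\theta^2+A\sin^2\theta\,d\varphi^2 .\tag{2}$$

For $a=0$ this is the metric of [1]. It has the following properties:

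- Since $g^{tt}=-1$, causal curves can be parameterized by $t$. Dots denote $d/dt$.
- The determinant is $-\rho^4\sin^2\theta$. The last two terms equal $A\,d\Omega^2-a^2(d\cos\theta)^2$, which is regular on the axis. The curvature is therefore finite for all $r>0$ whenever $\sqrt M$ and $a$ are $C^2$, including at $\Delta=0$.
- The space-time is flat for $t<t_0$ and for $t>0$.

We call the boundary $r=0$ the *centre*. For constant parameters it is the disc spanned by the ring singularity. The metric is not real for $r<0$, and curves that reach the centre end there.

An event with $t<0$ *escapes* if some future causal curve from it reaches $t=0$ with $r>0$, after which it can continue to infinity. The *black hole region* $\mathcal B$ consists of the events that do not escape. Its boundary is the event horizon.

### Light cones

Put $\Sigma=A\rho^2+2Mra^2\sin^2\theta$. For given $\dot r$ and $\dot\theta$, the squared norm of the tangent to a curve is quadratic in $\dot\varphi$, with minimum

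$$-1+\frac{(\rho^2\dot r+\sqrt{2MrA})^2}{\Sigma}+\rho^2\dot\theta^2=\frac{\rho^2}{\Sigma}\,Q.$$

Using $2MrA-\Sigma=-\Delta\rho^2$, one finds

$$Q=\left(\sqrt A\,\dot r+\sqrt{2Mr}\right)^2-A-a^2\sin^2\theta\,\dot r^2+\Sigma\,\dot\theta^2 .\tag{3}$$

A Lipschitz path $(r(t),\theta(t))$ is thus the projection of a causal curve exactly when $Q\le0$.

For $s\in[0,1]$ define

$$F_s(r,w)=w\sqrt A+\sqrt{A+s^2a^2w^2}.$$

Since $sa<\sqrt A$, this function increases from $-\infty$ to $\infty$ in $w$, with positive derivative. Let $w_s(t,r)$ be the unique solution of

$$F_s(r,w_s)=\sqrt{2Mr}.\tag{4}$$

The condition $Q\le0$ implies $F_{\sin\theta}(r,-\dot r)\ge\sqrt{2Mr}$. Equation (2) also gives $\rho|\dot\theta|\le1$, and $\rho\ge a|\cos\theta|$. Every causal curve therefore obeys

$$\dot r\le-w_{\sin\theta}(t,r),\qquad \left|\frac{d\sin\theta}{dt}\right|\le\frac1a .\tag{5}$$

The first bound is attained by null curves of constant latitude. We call a solution of $\dot r=-w_s(t,r)$ an *$s$-ray*. Thus $w_s$ is the speed at which the fastest outgoing signal at $\sin\theta=s$ is carried inward. From Eq. (4):

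- $w_s$ has the sign of $-\Delta$, and is smooth in $r$.
- $w_s$ is non-increasing in $s$, and $w_0=\beta-1$.
- $-\sqrt{1+a^2/r^2}\le w_s\le\beta-1$. Speeds are therefore bounded away from the centre, and a ray that fails to escape reaches $r=0$ at some time $t\le0$.

We will use the standard comparison principle. If $\dot r\le-w_s(t,r)$ and $\dot\xi\ge-w_s(t,\xi)$, then the inequality $r\le\xi$ persists to the future.

### The final slice

As in the spherical model, the curvature of Eq. (2) can be singular on the whole slice $t=0$ if $\sqrt M$ or $a$ is not $C^2$ there. This defect can be removed without changing $\mathcal B$.

Let $\bar M(t)=\max_{t'\ge t}M(t')$. Choose a smooth $\psi(t,r)\in[0,1]$ on $r>0$ that equals 1 for $r\le3\bar M(t)$ and vanishes near $\{t\ge0\}$. Replace $\sqrt M$ and $a$ by $\psi\sqrt M$ and $\psi a$. The new metric is smooth across $t=0$, and Eqs. (3) and (4), being algebraic, still apply.

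In both metrics $\Delta>0$ for $r\ge3\bar M$, so rays there move outward and escape. The two metrics agree for $r\le3\bar M$. They therefore have the same black hole region, and we work with Eq. (2).

## III. Horizons

### Exact location

Let $R_s(t)$ be the supremum of the radii from which the $s$-ray starting at time $t$ fails to escape. Set $R_s(t)=0$ if there are none.

**Theorem 1.** For every history $M(t)$, $a(t)$:

(a) $R_1\le R_s\le R_0\le2\bar M$. Wherever $R=R_s$ is positive, it satisfies

$$\sqrt{2MR}=-\dot R\sqrt{R^2+a^2}+\sqrt{R^2+a^2+s^2a^2\dot R^2}.\tag{6}$$

(b) Every event with $r\le R_1(t)$ lies in $\mathcal B$, at any latitude. Every event with $r>R_{\sin\theta}(t)$ escapes. In particular, the event horizon meets the equatorial plane exactly at $r=R_1(t)$.

(c) At fixed $t$ and $r$, the region $\mathcal B$ is empty, the whole sphere, or a symmetric pair of polar caps.

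*Proof.* Rays with the same $s$ do not cross, and escape is an open condition on their initial data. The non-escaping radii thus form an interval $(0,R_s(t)]$, and the flow carries its endpoint to the endpoint at neighbouring times. So $R_s$ is itself an $s$-ray, which is Eq. (6). The ordering in $s$ follows from comparison. For $r>2\bar M$ we have $\Delta>0$ at all later times, so rays escape. This proves (a).

By Eq. (5), every causal curve has $\dot r\le-w_1$, however it moves in angle. A curve starting at $r\le R_1$ stays below the non-escaping ray $R_1$, so it cannot escape. From $r>R_{\sin\theta}$, the ray of constant latitude escapes. This proves (b).

For (c), take an escaping path and reflect it into $\theta\le\pi/2$. Given $\theta'$ between its initial angle and $\pi/2$, replace $\theta(t)$ by $\max(\theta(t),\theta')$ and keep $r(t)$. Where the path changes, $\dot\theta$ becomes zero and $\sin\theta$ increases, so $Q$ does not increase. The event at $\theta'$ therefore escapes too. ∎

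For $a=0$, Eq. (6) reduces to Eq. (1). With rotation, the simplification is that the equator is the best escape route at every radius and time.

### Slow evolution

Let $r_\pm=M\pm\sqrt{M^2-a^2}$, and let $\kappa=(r_+-r_-)/[2(r_+^2+a^2)]$ be the Kerr surface gravity. The first-order displacement of the horizon is familiar in spherical symmetry [14]. Theorem 1 gives it with rotation, at all latitudes, with a controlled error.

**Theorem 2.** For each $\chi_0<1$ there are $K,\varepsilon_0>0$ with the following property. Suppose that on $(t_1,0)$ the functions $M>0$ and $a\le\chi_0M$ are $C^2$, with

$$|\dot M|,\ |\dot a|\le\varepsilon\le\varepsilon_0,\qquad M|\ddot M|,\ M|\ddot a|\le\varepsilon^2 .$$

Then on that interval the entire event horizon satisfies

$$\left|\,r-r_+-\dot r_+/\kappa\,\right|\le K\varepsilon^2r_+ .$$

*Proof.* Differentiating Eq. (4) at $r_+$ gives $-w_s=\kappa(r-r_+)+O((r/r_+-1)^2)$. By scaling, the error is uniform in $s$ and in $a/M\le\chi_0$. Put $\xi_\pm=r_++\dot r_+/\kappa\pm K\varepsilon^2r_+$. If $K\varepsilon\le1$, then

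$$\dot\xi_\pm=\dot r_++O(\varepsilon^2),\qquad -w_s(\xi_\pm)=\dot r_+\pm K\varepsilon^2\kappa r_++O(\varepsilon^2),$$

with constants independent of $K$. Since $\kappa r_+$ is bounded below, a large $K$ gives $\dot\xi_-\ge-w_1(\xi_-)$ and $\dot\xi_+\le-w_0(\xi_+)$.

As $\xi_-\to0$ at $t=0$, comparison gives $R_1\ge\xi_-$. For small $\varepsilon_0$ we have $\xi_+>a$, and $-w_0$ increases with $r$ for $r>a$. Along a 0-ray above $\xi_+$, the gap $r-\xi_+$ is therefore non-decreasing, and the ray escapes. Hence $R_0\le\xi_+$, and Theorem 1(b) completes the proof. ∎

## IV. The Bottleneck for Outgoing Light

For $a>0$ and $M>0$ put

$$\chi=\frac aM,\qquad \ell=\frac{a^2}{2M}.$$

For small $\chi$, the length $\ell$ is close to the inner radius $r_-$. At every radius,

$$\beta^2\le\frac r\ell,\qquad w_s\le\sqrt{\frac r\ell}-1\le\frac{r}{4\ell}.\tag{7}$$

Rotation thus limits the rate at which an outgoing light front can be contracted. For $0<a<M$, define the largest such rate,

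$$\omega_s=\max_{r>0}\frac{w_s(r)}r .$$

We now show that the maximum is attained at a single radius $b_s$, which we call the *bottleneck*.

For $\omega>0$, the inequality $w_s(r)\ge\omega r$ is equivalent to $M\ge F_s(r,\omega r)^2/2r$. With $x=\omega r$ and $\eta=(a\omega)^{-2}$,

$$\frac{F_s(r,\omega r)^2}{2r}=\frac{a^2\omega}{2}\,g_s(x,\eta)^2,\qquad g_s=\sqrt{x+\eta x^3}+\sqrt{\frac1x+(s^2+\eta)x}.\tag{8}$$

As a function of $\ln x$, both square roots are log-convex, and the first has positive slope. Hence $g_s$ has a positive second derivative in $\ln x$. It also diverges at both ends. So it has a unique minimizer $x_s(\eta)$, and both $x_s$ and $m_s(\eta)=\min_xg_s^2$ are smooth for $\eta\ge0$.

At fixed $r$, the left side of Eq. (8) has positive derivative in $\omega$. Its minimum over $r$ therefore has positive derivative too, and runs from $a$ to $\infty$. Setting this minimum equal to $M$ determines $\omega_s$ and $b_s$ uniquely and smoothly. In parametric form, with $0<\eta<\infty$,

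$$\chi=\frac{2\sqrt\eta}{m_s(\eta)},\qquad M\omega_s\equiv\Omega_s(\chi)=\frac{m_s(\eta)}{2\eta},\qquad b_s=\frac{x_s(\eta)}{\omega_s}.\tag{9}$$

The following features will be needed:

- The quantities $\ell\omega_s=1/m_s$ and $b_s/\ell=x_sm_s$ are smooth positive functions of $\chi^2$ on $[0,1)$. At $\chi=0$ this follows by inverting $\chi^2=4\eta/m_s^2$.
- We have $\ell\le b_s\le a$. The lower bound follows from Eq. (7), since $w_s(b_s)>0$. The upper bound holds because the left side of Eq. (8) increases with $r$ for $r\ge a$.
- The ratio $b_s/\ell$ is bounded, since it is continuous at $\chi=0$ and at most $2/\chi$.

As $\chi\to0$, the product $\ell\omega_s$ tends to

$$k_s=\max_{x>0}\frac{x}{\left(x+\sqrt{1+s^2x^2}\right)^2}.$$

This is continuous and strictly decreasing in $s$. With $q=\sqrt{1+s^2x^2}$, the maximum occurs at $x=(2-q^2)/q$. Hence

$$k_s=\frac{q(2-q^2)}4,\qquad s=\frac{q\sqrt{q^2-1}}{2-q^2},\qquad 1\le q\le\frac2{\sqrt3}.\tag{10}$$

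In particular, $k_0=1/4$ and $k_1=1/(3\sqrt3)$.

## V. Complete Evaporation

Without rotation, rays that start close enough to the centre always hit it, so an event horizon always exists. We now assume that $M$ and $a$ are positive throughout $(t_0,0)$. We also assume that they are $C^1$, with $a<M$, on some final interval.

Since $\Delta>0$ near the centre, no ray can now reach $r=0$ before $t=0$. Every event can therefore signal into the final interval, and there are two possibilities:

- The centre is *censored* if $R_1>0$ on a final interval. A complete event horizon then surrounds it.
- The centre is *exposed* if $R_1\equiv0$. Equatorial signals then escape from arbitrarily near the ring, at all times.

### The criterion

Define

$$\Gamma_s(t)=-\frac{\dot b_s}{\omega_sb_s},\qquad I(t)=\int_t^0\frac{dt'}{a(t')}.\tag{11}$$

The ratio $\Gamma_s$ compares the speed at which the bottleneck recedes with the speed at which outgoing light is carried inward there. It depends only on $M$, $a$ and their first derivatives. By Eq. (5), $I$ bounds the change in $\sin\theta$ that is still possible.

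We first show that a signal which fails to escape must stay near the bottleneck.

**Lemma.** Suppose $\Gamma_s\ge1$ on a final interval. There is a constant $L$ such that every positive $C^1$ function on a final subinterval, with $\dot r\ge\frac12-\beta(t,r)$ and $r\to0$ as $t\to0$, satisfies $r\le L^2b_s$.

*Proof.* Let $c>0$ be the minimum of $\ell\omega_s$ for $\chi\le\frac12$. Put $L=\max(8,1/c)$ and $D=\sqrt r-L\sqrt{b_s}$. Consider a time at which $D>0$.

If $\chi\ge\frac12$, then $r>64\ell\ge8M$, so $\beta<\frac12$ and $\dot r>0$. Since $\dot b_s<0$, we get $\dot D>0$.

If $\chi<\frac12$, then Eq. (7) and $b_s\ge\ell$ give

$$\dot D\ge-\frac1{2\sqrt\ell}+\frac L2\,\omega_s\sqrt{b_s}\ge\frac{Lc-1}{2\sqrt\ell}\ge0 .$$

So once $D$ is positive it never decreases. This is incompatible with $r\to0$. ∎

**Theorem 3.**

(a) If $\Gamma_1\le1$ on a final interval, the centre is censored, and $R_1\ge b_1$ there.

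(b) If $\Gamma_s\le1$ on a final interval, then on that interval $\mathcal B$ contains all events with $r\le b_s(t)$ and $\sin\theta\le s-I(t)$.

(c) If $\liminf_{t\to0}\Gamma_s>1$, then $\mathcal B$ contains no event with $\sin\theta\ge s$. For $s=1$ the centre is exposed, and for $s=0$ the region $\mathcal B$ is empty.

(d) If $\liminf_{t\to0}\Gamma_1>1$ and $I=\infty$, then $\mathcal B$ is empty.

(e) If $\int^0(M/a^2)\,dt<\infty$, then $\mathcal B$ is empty. This part needs neither differentiability nor $a<M$.

*Proof.* The condition $\Gamma_s\le1$ says that $\dot b_s\ge-w_s(t,b_s)$. Since $b_s\le a\to0$, comparison proves (a). In case (b), Eq. (5) keeps $\sin\theta\le s$ along every future causal curve. Then $\dot r\le-w_s$, and the same comparison applies.

For (c), let $\Gamma_s\ge\lambda>1$ on a final interval, and suppose an $s$-ray fails to escape. Along it,

$$\frac{d\ln r}{dt}\ge-\omega_s\ge\frac1\lambda\,\frac{d\ln b_s}{dt}.$$

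Hence $r\ge\mathrm{const}\cdot b_s^{1/\lambda}$ with a positive constant. The ray also has $\dot r\ge1-\beta$, so the Lemma gives $r\le L^2b_s$. These bounds contradict each other as $b_s\to0$. Thus $R_s\equiv0$, and Theorem 1 gives (c).

For (d), start at any event in the final interval and follow

$$\dot r=\tfrac12-\beta,\qquad |\dot\theta|=\frac{\sqrt3}{2\sqrt{A(1+\beta^2)}},$$

moving toward the equator. Since $\Sigma\le A^2(1+\beta^2)$, Eq. (3) gives $Q\le-\frac34A+\frac34A=0$, so the path is causal. By Eq. (7) it cannot reach the centre before $t=0$.

If $r$ does not tend to zero, the event escapes. Otherwise the Lemma gives $r\le L^2b_1$. Then $\beta^2\le L^2b_1/\ell$ is bounded and $A\le(1+L^4)a^2$, so $|\dot\theta|$ is at least a positive constant times $1/a$. As $I=\infty$, the path reaches the equator before $t=0$. From there it escapes by (c).

For (e), Eq. (7) gives $d\ln r/dt\ge-M/2a^2$ along every ray, so no ray reaches $r=0$. ∎

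Whenever $\Gamma_1$ has a limit other than 1, the centre is therefore censored if and only if that limit is less than 1.

For constant $\chi$ the bottleneck is proportional to $M$, and

$$\Gamma_s=-\dot M/\Omega_s(\chi).\tag{12}$$

Thus $\Omega_1(\chi)$ is a critical evaporation rate. It tends to zero at extremality and grows like $2/(3\sqrt3\,\chi^2)$ at small spin.

### Power laws

Write $T=-t$ for the time remaining.

**Theorem 4.** Suppose that $M=\mu T^\gamma$ and $a=\alpha T^\delta<M$ for small $T$, with positive constants. Put $k=\alpha^2/2\mu$. Whatever the earlier positive history, the outcome is as follows.

| Exponents | Condition | Outcome |
|---|---|---|
| $2\delta>\gamma+1$ | none | centre censored |
| $2\delta<\gamma+1$ | none | $\mathcal B$ empty |
| $\gamma=\delta=1$ | $\mu\le\Omega_1(\alpha/\mu)$ | centre censored |
| $\gamma=\delta=1$ | $\mu>\Omega_1(\alpha/\mu)$ | $\mathcal B$ empty |
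| $2\delta=\gamma+1,\ \gamma<1$ | $k\le1/(3\sqrt3)$ | centre censored |
| $2\delta=\gamma+1,\ \gamma<1$ | $1/(3\sqrt3)<k<1/4$ | centre exposed, $\mathcal B$ forms two polar caps |
| $2\delta=\gamma+1,\ \gamma<1$ | $k\ge1/4$ | $\mathcal B$ empty |

In the polar case, the angular radius of the caps tends to $\arcsin s_c$ as $t\to0$, where $k_{s_c}=k$ in Eq. (10).

*Proof.* The condition $a<M$ requires $\delta\ge\gamma$, so the table covers every case.

If $\delta=\gamma$, Eq. (12) gives $\Gamma_s=\gamma\mu T^{\gamma-1}/\Omega_s$. For $\gamma>1$ we use Theorem 3(a), and for $\gamma<1$ we use Theorem 3(c) with $s=0$. For $\gamma=1$ we have $I=\infty$, and parts (a) and (d) give the two linear cases.

If $\delta>\gamma$, then $\chi\to0$ and $\ell=kT^{2\delta-\gamma}$. Since $b_s/\ell$ is smooth in $\chi^2$, and $\ell\omega_s\to k_s$,

$$\Gamma_s=(2\delta-\gamma)\,\frac{k}{k_s}\,T^{2\delta-\gamma-1}\,(1+o(1)).\tag{13}$$

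Parts (a) and (c) settle $2\delta\ne\gamma+1$.

Now let $2\delta=\gamma+1$ with $\gamma<1$. Then $\Gamma_s\to k/k_s$, and $I\to0$ because $\delta<1$. There are four cases.

*Case $k<k_1$.* Part (a) applies.

*Case $k_1<k<k_0$.* Part (c) excludes all events with $\sin\theta>s_c$. Part (b), applied to each $s<s_c$, shows that $\mathcal B$ is non-empty and that its angular radius tends to $\arcsin s_c$.

*Case $k\ge k_0$.* Part (c) applies to every $s>0$, so all events off the axis escape. An event on the axis can signal to one off it, so it escapes as well.

*Case $k=k_1$.* Set $r=xT$ in Eq. (4) and divide by $a$. Since $T^2/a^2=O(T^{1-\gamma})$,

$$w_1=W(x)+O(T^{1-\gamma}),\qquad W(x)=\sinh\!\left(\tfrac12\ln\frac xk\right),$$

uniformly near $x_*=1/\sqrt3$. Here $W(x_*)=x_*$ and $W'(x_*)=1$. So $x-W\le C_1(x-x_*)^2$ nearby, for some $C_1>0$.

Put $\sigma=\ln(1/T)$ and $x(\sigma)=x_*-1/(2C_1\sigma)$. For large $\sigma$,

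$$x-w_1\le\frac1{4C_1\sigma^2}+O\!\left(e^{-(1-\gamma)\sigma}\right)\le\frac{dx}{d\sigma}.$$

The function $\xi=xT$ therefore satisfies $\dot\xi=-x+dx/d\sigma\ge-w_1(t,\xi)$ and tends to zero. By comparison, the centre is censored. ∎

### Hawking's law

For $\dot M=-C/M^2$ we have $M^3=3CT$. The critical case is $\delta=2/3$. The angular momentum is then $J=aM=NT$, with constant torque $N$, and $k=N^2/6C$. Theorem 4 gives

$$\text{centre censored}\iff N^2\le\frac{2C}{\sqrt3},\qquad\qquad \mathcal B\text{ empty}\iff N^2\ge\frac{3C}2 .$$

Theorem 3 also applies to Page's evolution equations [15],

$$\dot M=-\frac{f(\chi)}{M^2},\qquad \frac{d\ln\chi}{d\ln M}=h(\chi),$$

with $f>0$ and $h$ continuous. If $\chi\to0$, the calculation leading to Eq. (13) gives

$$\Gamma_s=\frac{(1+2h(0))f(0)}{2k_s}\,\frac{\chi^2}{M^2}\,(1+o(1)).$$

The centre is therefore censored if $h(0)>1$, and $\mathcal B$ is empty if $h(0)<1$. If instead $\chi$ tends to a positive limit below 1, then $M/a^2=O(T^{-1/3})$, and $\mathcal B$ is empty by Theorem 3(e).

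The published values of $h(0)$ for fields of spin $\frac12$, 1 and 2 all exceed 1 [15,16]. Emission of these fields preserves the event horizon in this model. Purely scalar emission drives $\chi$ to about $0.555$ [16], and so leaves no black hole region.

## VI. Discussions and Conclusions

The regular description of a dynamic horizon in river time extends to rotating black holes, with Eq. (6) replacing Eq. (1). The causal picture drawn in [1] does not always extend. It requires the spin to be shed quickly enough, and under Hawking's law any constant non-zero $a/M$ removes the event horizon altogether. Conversely, the escape channel proposed in [10] is open from the centre only beyond a threshold. The polar-cap regime has no counterpart in spherical models, charged or not. It arises because escape is easiest at the equator, while signals near the poles have too little time to get there.

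The loss of the horizon is not peculiar to river time. In the ingoing Kerr–Vaidya metric with parameters $M(v)$ and $a(v)$, the outgoing principal null direction has $dr/dv=\Delta/2A\ge-Mr/a^2$. The proof of Theorem 3(e) therefore applies there too. The numerical thresholds, however, have been derived only for Eq. (2).

These results have limits. As in [1], the mass and spin histories are prescribed and are not derived from a quantum stress tensor. Applying Hawking's law down to $M=0$ extrapolates it beyond the semiclassical regime. Away from the equator the horizon is bracketed but not given exactly, and its smoothness has not been addressed. Finally, when $\Gamma_1$ tends to 1 or oscillates about it, and the history is not a power law, Theorem 3 may not decide censorship. The exact test is then whether Eq. (6) with $s=1$ has a positive solution that vanishes at $t=0$.
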